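\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\Pos}{\mathcal{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tame}{\mathrm{Tame}}
\newcommand{\Eph}{\mathrm{Eph}}
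\newcommand{\PerM}{\mathrm{PerM}_{\mathfrak X}(\mathcal Q)}
\newcommand{\cC}{\underline{\mathfrak C}}
\newcommand{\tleq}{\trianglelefteq}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\title{Discriminativity of amplitude metrics over arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An amplitude measures the size of persistence modules and induces a pseudometric on them.
Giunti, Nolan, Otter, and Waas showed that, for certain finitely encoded modules over subsets of $\R^n$, this pseudometric separates isomorphism classes exactly when no non-zero module has amplitude zero.
We prove this for pointwise finite-dimensional modules over every poset, and for q-tame modules in the observable category. The latter extends a theorem of Bauer, Gusel, and Scoccola from the interleaving distance to all amplitudes.
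For amplitudes that vanish on further modules, we identify distance zero with isomorphism in the Serre quotient, under a Borel--Cantelli condition that cannot be omitted.
For general finitely encoded modules the original statement is false. We give an order-theoretic condition that is sufficient for it and, under a countability assumption, also necessary.
\end{abstract}

\section{Introduction}

Persistent homology replaces a data set by a persistence module, and compares data sets by means of a distance between modules.
Stability theorems say that similar data sets give nearby modules.
To interpret such a theorem one should also know what the distance forgets, and first of all which modules lie at distance zero.
With one parameter, this can usually be read off from barcodes. With several parameters, or over a general poset, barcodes are not available, and many different distances are in use.

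A large family of these distances arises from a single construction, studied in the language of noise systems \cite{SCL,GC}, weights \cite{BSS}, and amplitudes \cite{GNOW}.
An amplitude $\alpha$ assigns a size to each module, and the span metric $\dist_\alpha$ measures the size of the kernels and cokernels needed to pass from one module to another.
Up to equivalence of metrics, the interleaving distance and the algebraic Wasserstein distances are of this form.

For the interleaving distance, Lesnick \cite{Les} proved that finitely presented modules at distance zero are isomorphic. Results of this kind for constructible sheaves and their limits are due to Petit, Schapira, and Waas \cite{PSW} and to Guillermou and Viterbo \cite{GV}.
Recently, Bauer, Gusel, and Scoccola \cite{BGS} proved that q-tame modules over $\R^n$ at interleaving distance zero are isomorphic in the observable category, extending the one-parameter result of \cite{CCS}.
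For general amplitudes, the known results require much stronger finiteness.
The discriminativity theorem of Giunti, Nolan, Otter, and Waas \cite[Thm.~6.4]{GNOW} states that $\dist_\alpha$ is a metric on isomorphism classes if and only if $\alpha$ is strict, that is, vanishes only on the zero module. It assumes that the poset is a locally open above subset of $\R^n$, and that the modules are finitely encoded by a connective encoding structure which has closed upsets and contains the half-open boxes.
Distances from contours on finitely presented modules are treated in \cite{ACK}.

The statement one would like to have makes none of these assumptions:
\begin{equation}\tag{$*$}\label{eq:star}
\dist_\alpha(M,N)=0 \iff M\cong N \text{ modulo modules of amplitude } 0 .
\end{equation}
In this work we study how far \eqref{eq:star} is true. Sections~\ref{S:amplitudes} and~\ref{S:finiteness} contain the preliminaries.

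In Section~\ref{S:tame} we remove the assumptions on the poset and the encoding.
We show that \eqref{eq:star} holds for every strict amplitude on pointwise finite-dimensional modules over every poset, and for every amplitude on q-tame modules that vanishes exactly on the ephemeral ones (Theorem~\ref{thm:strict} and Corollary~\ref{cor:strict}). The distance-zero theorem of \cite{BGS} is the case of the shift amplitude on $\R^n$.
We then allow further modules of amplitude zero, and prove \eqref{eq:star} for all amplitudes with a Borel--Cantelli property, in particular for all countably subadditive ones (Theorem~\ref{thm:BC}).
Without this property \eqref{eq:star} can fail. Over a countable poset, the property is in fact equivalent to a stable form of \eqref{eq:star} (Proposition~\ref{prop:sharp}).

In Section~\ref{S:encoded} we return to the categories of finitely encoded modules considered in \cite{GNOW}. Here \eqref{eq:star} can fail even for strict additive amplitudes.
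We introduce an order-theoretic condition on an encoding structure, called thickness, which follows from the hypotheses of \cite[Thm.~6.4]{GNOW}. Over any poset, it implies \eqref{eq:star} for all strict amplitudes, and for structures with a countable $\pi$-base it is equivalent to this (Theorem~\ref{thm:thick}).
Finally, for closed staircase modules over $\R^n$, we show that \eqref{eq:star} holds for all amplitudes if and only if $n=1$ (Corollary~\ref{cor:dimension}).
We do not obtain a criterion that decides \eqref{eq:star} for each individual amplitude.

Several ideas in the proofs have earlier sources. Trading a q-tame module for a pointwise finite-dimensional module over an auxiliary category is a device of \cite{BGS}, where it serves to prove a decomposition theorem. Mittag-Leffler arguments for distance zero appear in \cite{GV}, and testing isomorphism at finitely many well-chosen points is the method of \cite{GNOW}.
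The main new steps are the passage to the limit in Proposition~\ref{prop:limit}, which needs no shift functor, and the construction of counterexamples from any failure of thickness.

\section{Amplitudes and relations}\label{S:amplitudes}

We first recall the basic notions from \cite[Sec.~2]{GNOW}.

\begin{definition}
An \define{amplitude} on an abelian category $\A$ is a function $\alpha\colon\ob\A\to[0,\infty]$ with $\alpha(0)=0$ and
\[
\max\{\alpha(A),\alpha(C)\}\le\alpha(B)\le\alpha(A)+\alpha(C)
\]
for each short exact sequence $0\to A\to B\to C\to0$. It is \define{additive} if the second inequality is always an equality.
Objects of amplitude $0$ are called \define{null}. They form a Serre subcategory $\Null_\alpha$, and $\alpha$ is \define{strict} if $\Null_\alpha=0$.
The \define{span metric} is
\[
\dist_\alpha(M,N)=\inf\big\{\alpha(\ker\varphi)+\alpha(\coker\varphi)+\alpha(\ker\psi)+\alpha(\coker\psi)\ \big|\ M\xleftarrow{\varphi}C\xrightarrow{\psi}N\big\}.
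\]
\end{definition}

The span metric is an extended pseudometric, and $\dist_\alpha(M,0)=\alpha(M)$.

\begin{definition}
An amplitude $\alpha$ on $\A$ is \define{discriminative} if any two objects at distance zero are isomorphic in $\A/\Null_\alpha$.
\end{definition}

Objects isomorphic in $\A/\Null_\alpha$ are always at distance zero, so this is the statement \eqref{eq:star}. Moreover, $\dist_\alpha$ is a metric on the isomorphism classes of $\A$ if and only if $\alpha$ is strict and discriminative.

It is convenient to replace a span by its image in $M\oplus N$, as in \cite[Sec.~2]{ACK}.

\begin{definition}
A \define{relation} from $M$ to $N$ is a subobject $L\subset M\oplus N$. We write $L^{-1}$ for the transposed relation. For $K\subset M$, we write $L(K)$ for the image of $L\cap(K\oplus N)$ in $N$.
The \define{defects} of $L$ are
\[
L^{-1}(0),\qquad L(0),\qquad M/L^{-1}(N),\qquad N/L(M),
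\]
and its \define{cost} $c(L)$ is the sum of their amplitudes.
\end{definition}

The defects are the kernels and cokernels of the two projections. They all vanish exactly when $L$ is the graph of an isomorphism.

\begin{lemma}\label{lem:relations}
Let $\alpha$ be an amplitude on $\A$ and $M,N\in\ob\A$.
\begin{enumerate}
\item $\dist_\alpha(M,N)$ is the infimum of the costs of the relations from $M$ to $N$.
\item $M$ and $N$ are isomorphic modulo a Serre subcategory $\Null$ if and only if some relation from $M$ to $N$ has all its defects in $\Null$.
\item For a relation $L$ and $K\subset M$, we have $\alpha(L(K))\le\alpha(K)+c(L)$ and $\alpha(N/L(K))\le\alpha(M/K)+c(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from a span to its image preserves the two cokernels and replaces the two kernels by quotients. This gives 1. It also gives 2, since the isomorphisms of $\A/\Null$ are represented by the spans with kernels and cokernels in $\Null$.
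For 3, note that $L$ induces an isomorphism $L^{-1}(N)/L^{-1}(0)\cong L(M)/L(0)$, which takes the image of $K\cap L^{-1}(N)$ onto $L(K)/L(0)$. Hence $L(K)/L(0)$ is a subquotient of $K$, and $L(M)/L(K)$ is a subquotient of $M/K$.
\end{proof}

\section{Tame and finitely encoded modules}\label{S:finiteness}

Fix an arbitrary field $\F$ and a poset $\Pos$. A \define{module} is a functor $M$ from $\Pos$ to $\F$-vector spaces, with structure maps $M_{pq}\colon M_p\to M_q$. We abbreviate pointwise finite-dimensional to \define{pfd}.
An \define{interval} is a convex subset $I\subset\Pos$, not necessarily connected, and $\F[I]$ is its interval module. Connectedness always refers to finite zigzags of inequalities. By an abelian subcategory we mean a full subcategory closed under finite direct sums, kernels, and cokernels.

\subsection{Tame modules}

The following notion from domain theory lets us treat pfd and q-tame modules together; compare \cite{HH}.

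\begin{definition}
A binary relation $\prec$ on $\Pos$, contained in $\le$, is \define{interpolating} if
\begin{enumerate}
\item $p'\le p\prec q\le q'$ implies $p'\prec q'$;
\item whenever $p\prec q$, there is an $r$ with $p\prec r\prec q$.
\end{enumerate}
A module $M$ is \define{tame} if $M_{pq}$ has finite rank for all $p\prec q$, and \define{ephemeral} if $M_{pq}=0$ for all $p\prec q$. We write $\Tame$ and $\Eph$ for the corresponding full subcategories.
\end{definition}

Both are Serre subcategories of the category of all modules. Closure under extensions follows by factoring $M_{pq}$ through a point $r$ with $p\prec r\prec q$.

\begin{example}\label{ex:prec}
If $\prec$ is $\le$, then tame means pfd, and $\Eph=0$.
On $\R^n$, fix $v\ge0$ and let $p\prec q$ if $p+\eps v\le q$ for some $\eps>0$. For $v=(1,\dots,1)$, tame means q-tame, and $\Tame/\Eph$ is the \define{observable category} of q-tame modules \cite{CCS,BGS}.
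Another example is the way-below relation of a continuous poset.
\end{example}

We need two facts about restriction to subposets.

\begin{lemma}\label{lem:generate}
Let $S\subset\Pos$ and let $\phi\colon M|_S\to N|_S$ be an isomorphism. The submodule of $M\oplus N$ generated by the graphs of the $\phi_s$ is a relation whose defects vanish on $S$.
\end{lemma}

\begin{proof}
By naturality of $\phi$, its value at $s\in S$ is the graph of $\phi_s$.
\end{proof}

The second fact is a standard type of consequence of the decomposition theorem \cite[Thm.~1.1]{BCB}, which says that every pfd module is a direct sum of indecomposables with local endomorphism rings. By Azumaya's theorem, the multiplicities in this decomposition are unique.

\begin{lemma}\label{lem:local}
Let $M$ and $N$ be pfd modules over a poset. If $M|_S\cong N|_S$ for all finite subsets $S$, then $M\cong N$.
\end{lemma}

\begin{proof}
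Let $X$ be an indecomposable pfd module, and suppose that $Y=X^r$ is a summand of $M$. Multiplicities in pfd modules are finite, so by symmetry it suffices to show that $Y$ is a summand of $N$.

Choose $p$ with $X_p\ne0$. For a finite set $S\ni p$, let $H_S\subset\Hom(Y_p,N_p)$ consist of the values at $p$ of the morphisms $Y|_S\to N|_S$. These finite-dimensional spaces decrease as $S$ grows, so they are constant for large $S$.
Each element of the stable space is the value at $p$ of a morphism $Y\to N$. Indeed, such a morphism is a solution of a system of linear equations, each in finitely many unknowns. Every finite subsystem is solvable, so no linear combination of the equations reads $0=1$, and the whole system is solvable.
The same applies to morphisms $N\to Y$.

Since $Y|_S$ is a summand of $M|_S\cong N|_S$, we obtain $f\colon Y\to N$ and $g\colon N\to Y$ with $(gf)_p=\mathrm{id}$. The entries of the matrix $gf-\mathrm{id}$ vanish at $p$, so they lie in the radical of the local ring $\mathrm{End}(X)$. Thus $gf$ is invertible.
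\end{proof}

\subsection{Finitely encoded modules}

We follow \cite[Sec.~3]{GNOW}, which builds on the finite encodings of Miller \cite{Mil}.

\begin{definition}
An \define{encoding structure} on $\Pos$ is an algebra $\X$ of subsets such that each member of $\X$ is a finite union of intervals in $\X$, and each interval in $\X$ is a difference of two upsets in $\X$. It is \define{connective} if each interval in $\X$ has finitely many components, all lying in $\X$.

An \define{$\X$-map} is a monotone map $e\colon\Pos\to P$ to a finite poset, with fibers in $\X$. It is \define{reduced} if its fibers are non-empty and connected, and the order of $P$ is generated by the images of the relations of $\Pos$.
The category $\PerM$ consists of the modules isomorphic to some $e^*M'$, with $e$ an $\X$-map and $M'$ pfd.
\end{definition}

For example, the closed staircase structure $\cC$ on $\R^n$ consists of the finite unions of possibly unbounded boxes that are closed below and open above. It is connective.

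\begin{proposition}[{\cite[Thm.~3.4, Prop.~3.6, Lem.~3.7]{Waa}}]\label{prop:waas}
Let $\X$ be connective. Then $\PerM$ is an abelian subcategory of the category of modules. Any finitely many $\X$-maps factor monotonically through one reduced $\X$-map, and $e^*$ is fully faithful for every reduced $e$.
\end{proposition}

Applying this to indicator functions of upsets, we can choose a reduced map for which finitely many given members of $\X$ are unions of fibers, and finitely many given intervals in $\X$ have convex images.

\section{Discriminativity on tame modules}\label{S:tame}

Throughout this section, $\prec$ is an interpolating relation on an arbitrary poset $\Pos$. We begin with amplitudes that detect every non-ephemeral module.

\begin{theorem}\label{thm:strict}
Let $\alpha$ be an amplitude on an abelian subcategory $\A$ of $\Tame$. Assume that
\begin{equation}\label{eq:visible}
\inf\{\alpha(K)\mid K\in\ob\A,\ K_{pq}\neq0\}>0\qquad\text{for all }p\prec q .
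\end{equation}
If $\dist_\alpha(M,N)=0$, then $M$ and $N$ are isomorphic in $\Tame/\Eph$.
\end{theorem}

\begin{corollary}\label{cor:strict}
Let $\alpha$ be an amplitude on $\Tame$. Then $\dist_\alpha$ induces a metric on the isomorphism classes of $\Tame/\Eph$ if and only if $\Null_\alpha=\Eph$.
In particular, an amplitude on the pfd modules over any poset induces a metric on isomorphism classes if and only if it is strict.
\end{corollary}

\begin{proof}
The condition is necessary since $\alpha(K)=\dist_\alpha(K,0)$. Conversely, if $x\in K_p$ has non-zero image in $K_q$, then $\F[[p,q]]$ is a quotient of the submodule generated by $x$. For $p\prec q$ this interval module is not ephemeral, so $\Null_\alpha=\Eph$ implies \eqref{eq:visible}. Now apply Theorem~\ref{thm:strict} and Lemma~\ref{lem:relations}.
\end{proof}

\begin{example}
The shift amplitude on $\R^n$ along $v$ is the infimum of all $\eps\geq0$ with $K_{t,t+\eps v}=0$ for every $t$. Its null modules are the ephemeral modules for the relation in Example~\ref{ex:prec}. For $v=(1,\dots,1)$ its span metric is equivalent to the interleaving distance \cite[Prop.~12.2]{GC}, \cite[Prop.~4.2]{GNOW}, and we recover property (P2) of \cite[Thm.~1.1]{BGS}. Tameness cannot be dropped, even for $n=1$ \cite{CCS}.
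\end{example}

Many natural amplitudes have more null modules. To treat them we use the notation
\[
\limsup_k K_k=\bigcap_{j}\sum_{k\ge j}K_k,\qquad \liminf_k K_k=\sum_{j}\bigcap_{k\ge j}K_k
\]
for a sequence of submodules $K_k$ of a module $X$.

\begin{definition}\label{def:BC}
An amplitude $\alpha$ on a Serre subcategory $\A$ of $\Tame$ has the \define{Borel--Cantelli property} if, for every $X$ in $\A$ and every sequence of submodules $K_k\subset X$,
\begin{enumerate}
\item $\sum_k\alpha(K_k)<\infty$ implies that $\limsup_kK_k$ is null;
\item $\sum_k\alpha(X/K_k)<\infty$ implies that $X/\liminf_kK_k$ is null.
\end{enumerate}
It is \define{countably subadditive} if always $\alpha(\sum_kK_k)\le\sum_k\alpha(K_k)$ and $\alpha(X/\bigcap_kK_k)\le\sum_k\alpha(X/K_k)$.
\end{definition}

Applying these inequalities to tails shows that countable subadditivity implies the Borel--Cantelli property.

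\begin{theorem}\label{thm:BC}
Let $\alpha$ be an amplitude on a Serre subcategory $\A$ of $\Tame$ that vanishes on the ephemeral modules of $\A$. If $\alpha$ has the Borel--Cantelli property, then it is discriminative.
\end{theorem}

For pfd modules we take $\prec$ to be $\le$, and the condition on ephemeral modules is empty.

\begin{example}
Let $\lambda$ be any measure on $\Pos$ and $1\le r\le\infty$. Let $\alpha(K)$ be the infimum of $\|f\|_{L^r(\lambda)}$ over the measurable functions $f\colon\Pos\to[0,\infty]$ with $f\ge\dim K$. This is the Hilbert amplitude of \cite{BSS,GNOW}, extended to all modules. It is countably subadditive, because the defining inequalities hold pointwise for dimensions.
By Theorem~\ref{thm:BC} and Lemma~\ref{lem:generate}, \emph{two pfd modules are at distance zero if and only if their restrictions to some subposet with $\lambda$-null complement are isomorphic.}

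For Lebesgue measure on $\R^n$, condition \eqref{eq:visible} also holds on q-tame modules. Hence q-tame modules at distance zero for this amplitude are observably isomorphic.
\end{example}

\begin{example}
Suppose that an amplitude has the form
\[
\alpha(K)=\inf\{\eps\mid K_{pq}=0\text{ for all }(p,q)\in J_\eps\},
\]
for sets $J_\eps$ of relations that decrease as $\eps$ grows. The vanishing condition passes to sums, products, and submodules, so $\alpha$ is countably subadditive. Thus all such amplitudes, including those given by contours \cite{GC,ACK}, are discriminative on pfd modules.
\end{example}

\subsection{Limits of relations}

Both theorems follow from the next proposition, in which no amplitude appears. The submodules $M^-$ and $M^+$ should be thought of as very small and very large, respectively.

\begin{proposition}\label{prop:limit}
Let $M,N$ be tame, and let $L_1,L_2,\dots$ be relations from $M$ to $N$. Suppose we are given chains of submodules
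\[
M_0^-\subset M_1^-\subset\cdots\subset M,\qquad M\supset M_0^+\supset M_1^+\supset\cdots,
\]
and likewise for $N$, such that for every $m$
\begin{align}
\limsup_kL_k(M_m^-)&\subset N_{m+1}^-, & \limsup_kL_k^{-1}(N_m^-)&\subset M_{m+1}^-,\label{eq:minus}\\
\liminf_kL_k(M_m^+)&\supset N_{m+1}^+, & \liminf_kL_k^{-1}(N_m^+)&\supset M_{m+1}^+.\label{eq:plus}
\end{align}
Put $M^-=\bigcup_mM_m^-$ and $M^+=\bigcap_mM_m^+$, and likewise for $N$. Then there is a relation $L$ from $M$ to $N$ such that the four modules
\[
\frac{L(0)}{L(0)\cap N^-},\qquad \frac{N^+}{N^+\cap L(M)},\qquad \frac{L^{-1}(0)}{L^{-1}(0)\cap M^-},\qquad \frac{M^+}{M^+\cap L^{-1}(N)}
\]
are ephemeral.
\end{proposition}

\begin{proof}
\emph{Step 1: two pfd modules.}
Let $T=\{(p,q)\mid p\prec q\}$, with the product order. For $t=(p,q)\in T$ put
\[
A_t=\bigcap_mM_{pq}(M^+_{m,p})\subset M_q,\qquad B_t=\bigcap_mN_{pq}(N^+_{m,p})\subset N_q .
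\]
By tameness, these are intersections of decreasing chains of finite-dimensional spaces, so they are attained for all large $m$. If $t\le t'=(p',q')$ and $m$ is large, then
\[
M_{qq'}(A_t)=M_{p'q'}M_{pp'}(M^+_{m,p})\subset M_{p'q'}(M^+_{m,p'})=A_{t'} ,
\]
and similarly for $B$. We obtain pfd modules over $T$,
\[
\bar M_t=A_t/(A_t\cap M_q^-),\qquad \bar N_t=B_t/(B_t\cap N_q^-).
\]
For each $k$, the images $\bar R_{k,t}$ of the spaces $R_{k,t}=L_{k,q}\cap(A_t\oplus B_t)$ form a submodule $\bar R_k\subset\bar M\oplus\bar N$.

\emph{Step 2: for fixed $t=(p,q)$ and all large $k$, the space $\bar R_{k,t}$ is the graph of an isomorphism.}
Choose $m$ so large that
\[
A_t=M_{pq}(M^+_{m,p}),\qquad B_t=N_{pq}(N^+_{m+1,p}),\qquad A_t\cap M_q^-\subset M^-_{m,q}.
\]
Pick finitely many $y_i\in N^+_{m+1,p}$ whose images span $B_t$. By \eqref{eq:plus}, for all large $k$ there are $x_i\in M^+_{m,p}$ with $(x_i,y_i)\in L_{k,p}$. The images of these pairs at $q$ lie in $R_{k,t}$. So $R_{k,t}$ projects onto $B_t$.

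Next, the finite-dimensional spaces $B_t\cap\sum_{k\ge j}L_k(M_m^-)_q$ decrease with $j$. By \eqref{eq:minus}, their stable value is contained in $N_q^-$. Hence, for all large $k$, if $(x,y)\in R_{k,t}$ and $x\in M_q^-$, then $y\in N_q^-$.
These two statements, together with the two obtained by exchanging $M$ and $N$, prove the claim.

\emph{Step 3: the relation $L$.}
By Step 2, for each finite $S\subset T$ some $\bar R_k$ restricts to the graph of an isomorphism $\bar M|_S\to\bar N|_S$. Lemma~\ref{lem:local} gives an isomorphism $\phi\colon\bar M\to\bar N$. Let $\Gamma_t\subset A_t\oplus B_t$ be the preimage of the graph of $\phi_t$, and define
\[
L_q=\sum_{p\prec q}\Gamma_{(p,q)}\subset M_q\oplus N_q .
\]
The structure maps of $M\oplus N$ take $\Gamma_t$ into $\Gamma_{t'}$ whenever $t\le t'$. In particular $L$ is a submodule.

Let $p\prec q$. Since $\Gamma_{(p,q)}$ projects onto $B_{(p,q)}$, we have $N_{pq}(N_p^+)\subset B_{(p,q)}\subset L(M)_q$. Thus $N^+/(N^+\cap L(M))$ is ephemeral.
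If $(0,y)\in L_p$, then $(0,y)$ is a finite sum of elements of spaces $\Gamma_{(r,p)}$ with $r\prec p$. Since $(r,p)\le(p,q)$, we get $(0,N_{pq}y)\in\Gamma_{(p,q)}$, and so $N_{pq}y\in N_q^-$. Thus $L(0)/(L(0)\cap N^-)$ is ephemeral. The other two modules are handled symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Choose relations $L_k$ in $\A$ with $c(L_k)\to0$. By \eqref{eq:visible}, for fixed $p\prec q$ and all large $k$, the structure map from $p$ to $q$ is zero in every defect of $L_k$. Consider the submodules
\[
(\soc M)_p=\bigcap_{q\succ p}\ker M_{pq},\qquad(\rad M)_q=\sum_{p\prec q}\im M_{pq}.
\]
Both $\soc M$ and $M/\rad M$ are ephemeral. We take the constant chains $M_m^-=\soc M$ and $M_m^+=\rad M$, and likewise for $N$. To verify \eqref{eq:minus} and \eqref{eq:plus}, fix $p\prec q$ and choose $p\prec r\prec q$.

If $(x,y)\in L_{k,p}$ and $x\in(\soc M)_p$, then $N_{pr}y\in L_k(0)_r$. For large $k$, independently of $(x,y)$, this gives $N_{pq}y=0$. Hence $\limsup_kL_k(\soc M)\subset\soc N$.

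If $y\in N_p$, then for large $k$ we have $N_{pr}y\in L_k(M)_r$, say $(x,N_{pr}y)\in L_{k,r}$. Then $(M_{rq}x,N_{pq}y)\in L_{k,q}$, and $M_{rq}x\in(\rad M)_q$. Hence $\rad N\subset\liminf_kL_k(\rad M)$.

The remaining two inclusions are symmetric. Each defect of the relation given by Proposition~\ref{prop:limit} is an extension of ephemeral modules, and is therefore ephemeral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BC}]
Suppose $\dist_\alpha(M,N)=0$, and choose relations $L_k$ with $c(L_k)\le2^{-k}$. Start with $M_0^-=0$, $N_0^-=0$, $M_0^+=M$, and $N_0^+=N$. Put
\[
N_{m+1}^-=N_m^-+\limsup_kL_k(M_m^-),\qquad N_{m+1}^+=N_m^+\cap\liminf_kL_k(M_m^+),
\]
and define $M_{m+1}^\pm$ symmetrically. Then \eqref{eq:minus} and \eqref{eq:plus} hold.

We claim that $M_m^-$, $N_m^-$, $M/M_m^+$, and $N/N_m^+$ are null. If this holds for $m$, then by Lemma~\ref{lem:relations} both $L_k(M_m^-)$ and $N/L_k(M_m^+)$ have amplitude at most $2^{-k}$. The Borel--Cantelli property and symmetry give the claim for $m+1$.
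Since $M^-=\limsup_mM_m^-$ and $M^+=\liminf_mM_m^+$, the same property shows that $M^-$ and $M/M^+$ are null, and likewise for $N$.

Each defect of the relation given by Proposition~\ref{prop:limit} lies in $\A$, and is an extension of a null module and an ephemeral module, in some order. Hence it is null.
\end{proof}

\subsection{Necessity of the Borel--Cantelli property}

Let $\Pos=\{q_1,q_2,\dots\}$ be countable. Then $\beta(K)=\sum_i2^{-i}\min\{1,\dim K_{q_i}\}$ is a strict, countably subadditive amplitude on pfd modules.
A module over $\Pos\times\{0<1\}$ is a morphism $K^0\to K^1$ of modules over $\Pos$. So an amplitude $\alpha$ on pfd modules over $\Pos$ gives two amplitudes on pfd modules over $\Pos\times\{0<1\}$, namely
\[
\alpha_i(K^0\to K^1)=\alpha(K^i)+\beta(K^{1-i}),\qquad i=0,1 .
\]

\begin{proposition}\label{prop:sharp}
The amplitude $\alpha$ has the Borel--Cantelli property if and only if $\alpha_0$ and $\alpha_1$ are both discriminative.
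\end{proposition}

\begin{proof}
The property passes from $\alpha$ to $\alpha_0$ and $\alpha_1$, so one direction is Theorem~\ref{thm:BC}.
For the other, given a pfd module $K$, put $M=(\mathrm{id}\colon K\to K)$ and $N=(0\colon K\to K)$. For any $K'\subset K$, both have the subquotient $(0\colon K'\to K/K')$. The triangle inequality gives
\[
\dist_{\alpha_1}(M,N)\le2\beta(K/K')+2\alpha(K'),\qquad \dist_{\alpha_0}(M,N)\le2\alpha(K/K')+2\beta(K').
\]

Suppose $\sum_k\alpha(K_k)<\infty$, and let $K=\limsup_kK_k$. For given $j$ and large $m$, the submodule $K'=K\cap\sum_{k=j}^mK_k$ agrees with $K$ at $q_1,\dots,q_j$. Thus $\beta(K/K')\le2^{-j}$ and $\alpha(K')\le\sum_{k\ge j}\alpha(K_k)$, so $\dist_{\alpha_1}(M,N)=0$.
Let $L^0\to L^1$ be a relation with $\alpha_1$-null defects. As $\beta$ is strict, $L^0$ is the graph of an automorphism of $K$. Its image $K\oplus0$ lies in $L^1$, so $K$ is a defect of $L^1$, and $\alpha(K)=0$.

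Suppose $\sum_k\alpha(X/K_k)<\infty$, and let $K=X/\liminf_kK_k$. For given $j$ and large $m$, the image $K'$ of $\bigcap_{k=j}^mK_k$ in $K$ vanishes at $q_1,\dots,q_j$, and $\alpha(K/K')\le\sum_{k\ge j}\alpha(X/K_k)$. Hence $\dist_{\alpha_0}(M,N)=0$.
In a relation with $\alpha_0$-null defects, $L^1$ is the graph of an automorphism, which forces $L^0\subset0\oplus K$. So $K$ is a defect of $L^0$, and $\alpha(K)=0$.
\end{proof}

\begin{example}
On $\Pos=\N$, the amplitude $\alpha(K)=\limsup_q\dim K_q$ fails the Borel--Cantelli property. Indeed, the sum of all simple modules has amplitude $1$ and is an increasing union of null submodules. Hence \eqref{eq:star} fails for some amplitude on pfd modules over $\N\times\{0<1\}$.
\end{example}

\section{Discriminativity on finitely encoded modules}\label{S:encoded}

Throughout this section, $\X$ is a connective encoding structure on an arbitrary poset $\Pos$.
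The category $\PerM$ need not be closed under submodules, and a strict amplitude on it need not satisfy \eqref{eq:visible} for $p=q$. The following example shows what can go wrong.

\begin{example}\label{ex:corner}
On $\mathrm{PerM}_{\cC}(\R^2)$, consider the additive amplitude
\[
\alpha(K)=\int_0^\infty\big(\dim K_{(t,0)}+\dim K_{(0,t)}\big)\,dt
\]
and the finitely presented modules
\[
M=\F\big[[0,\infty)^2\big]\oplus\F\big[[0,1)^2\big],\qquad N=\F\big[[0,1)\times[0,\infty)\big]\oplus\F\big[[0,\infty)\times[0,1)\big].
\]
Let $\mathbb V$ be the union of the two non-negative half-axes. On each half-axis, both modules restrict to $\F[[0,\infty)]\oplus\F[[0,1)]$. Choose an isomorphism on each half-axis, and let $L$ be generated by the graphs at $(\eps,0)$ and $(0,\eps)$, where $0<\eps<1$. Then $L$ lies in $\mathrm{PerM}_{\cC}(\R^2)$. On $\mathbb V$ it is zero inside $[0,\eps)^2$ and the graph of an isomorphism elsewhere, so $c(L)=8\eps$. Hence $\dist_\alpha(M,N)=0$.

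The Hilbert function of a module in this category is constant on a small box $x+[0,\eta)^2$ at each point $x$. So null modules vanish on all of $\mathbb V$, including the origin. But $M|_{\mathbb V}\not\cong N|_{\mathbb V}$: the maps from the origin to $(1,0)$ and to $(0,1)$ have the same kernel in $M$, and different kernels in $N$. Thus $\alpha$ is not discriminative.

Now restrict everything to $\mathbb V$. The trace of $\cC$ on $\mathbb V$ consists of finite unions of half-open segments avoiding the origin and of \define{corners} $\mathbb V\cap([0,s)\times[0,t))$ with $s,t>0$. An interval in it is a corner, or has at most one segment in each half-axis, so this is a connective encoding structure. Here $\alpha$ is strict, and $M|_{\mathbb V}$ and $N|_{\mathbb V}$ are non-isomorphic modules at distance zero.
\end{example}

In this example the two half-axes are connected only through a point that can be removed at arbitrarily small cost. We rule this out by asking for zigzags of sets instead of zigzags of points.

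\begin{definition}
For non-empty $V,W\in\X$, write $V\tleq W$ if every upset in $\X$ that meets $V$ contains $W$.
A \define{thick zigzag} from $V$ to $W$ in $I$ is a sequence $V_0,\dots,V_r$, with $r\ge0$, of non-empty members of $\X$ contained in $I$, such that $V_0\subset V$, $V_r\subset W$, and $V_{i}\tleq V_{i+1}$ or $V_{i+1}\tleq V_i$ for each $i<r$.
We call $\X$ \define{thick} if such a zigzag exists for every connected interval $I\in\X$ and all non-empty $V,W\in\X$ contained in $I$.
\end{definition}

The relation $V\tleq W$ holds if $v\le w$ for all $v\in V$ and $w\in W$. It is inherited by non-empty subsets in $\X$. It implies $f(v)\le f(w)$ for every $\X$-map $f$ and all $v\in V$, $w\in W$, as one sees from the upset $\{x\mid f(x)\ge f(v)\}$.

A \define{$\pi$-base} of $\X$ is a family of non-empty members such that every non-empty member of $\X$ contains one of them.

\begin{theorem}\label{thm:thick}
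Let $\X$ be a connective encoding structure on a poset $\Pos$.
\begin{enumerate}
\item If $\X$ is thick, then an amplitude on $\PerM$ induces a metric on isomorphism classes if and only if it is strict.
\item If $\X$ is not thick and has a countable $\pi$-base, then there is a strict, finite-valued, additive amplitude on $\PerM$ for which two non-isomorphic modules are at distance zero. Each of them can be taken to be a sum of at most two interval modules.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Thm.~6.4]{GNOW} imply thickness. Under them, a member of $\X$ that contains $x$ also contains $x+[0,\eta)^n$ for small $\eta$, and these boxes belong to $\X$. Given a zigzag $x_0,\dots,x_r$ in $I$ from $V$ to $W$, choose integers $h_i\ge0$ with $h_{i+1}=h_i+1$ if $x_i\le x_{i+1}$, and $h_{i+1}=h_i-1$ otherwise. For small $\eps$, the boxes $x_i+\eps h_i(1,\dots,1)+[0,\eps)^n$ form a thick zigzag.

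Every connective structure that contains all singletons is also thick. This includes the structure of all finite unions of boxes in $\R^n$, which is not covered by \cite[Thm.~6.4]{GNOW}.
\end{remark}

\begin{remark}
The countability assumption in part 2 cannot be dropped. In the poset $\mathbb V$, replace each open half-axis by an arm $\omega_1^{\mathrm{op}}$. Let $\X$ be generated by the upsets $\{\xi\mid\xi<\gamma\}$ of the two arms, where $\gamma<\omega_1$ and the inequalities are between ordinals. As in Example~\ref{ex:corner}, this structure is connective, and a member that contains the origin contains a corner. If $V\tleq W$, then $V$ and $W$ lie in the same arm, so $\X$ is not thick.

However, any countably many corners contain a common corner. So a strict amplitude is bounded away from zero on the interval modules of corners. All singletons in the arms belong to $\X$. Therefore \eqref{eq:visible} holds with $\prec$ equal to $\le$, and every strict amplitude is discriminative by Theorem~\ref{thm:strict}.
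\end{remark}

\subsection{Thick encoding structures}

We first show that a cheap relation is an isomorphism somewhere in each set of positive size.

\begin{lemma}\label{lem:goodpoint}
Let $e\colon\Pos\to P$ be an $\X$-map, and let $M=e^*M'$ and $N=e^*N'$ have all dimensions at most $b$, where $b\ge1$. Let $V\in\X$ be an interval contained in a fiber of $e$. If a relation $L$ from $M$ to $N$ in $\PerM$ satisfies $b\,c(L)<\alpha(\F[V])$, then $L_x$ is the graph of an isomorphism for some $x\in V$.
\end{lemma}

\begin{proof}
Restrict the four defects to $V$ and extend them by zero. Since $V$ is a difference of upsets in $\X$, the resulting modules $K_1,\dots,K_4$ are subquotients of the defects in $\PerM$. The two kernels $K_1,K_2$ embed in $\F[V]^b$, and the two cokernels $K_3,K_4$ are quotients of $\F[V]^b$. The coordinate projections and inclusions give morphisms
\[
(K_1\oplus K_2)^b\xrightarrow{\ u\ }\F[V]\xrightarrow{\ v\ }(K_3\oplus K_4)^b .
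\]
The map $u_x$ is onto if $K_1$ or $K_2$ is non-zero at $x$, and $v_x$ is injective if $K_3$ or $K_4$ is non-zero at $x$. If some defect were non-zero at each point of $V$, we would have $\ker v\subset\im u$. This would give $\alpha(\F[V])\le\alpha(\im u)+\alpha(\im v)\le b\,c(L)$.
\end{proof}

The next lemma provides a substitute for the comparison sets of \cite{GNOW}.

\begin{lemma}\label{lem:skeleton}
Let $\X$ be thick and $e\colon\Pos\to P$ reduced. There is a finite directed graph, with an element $p(v)\in P$ and a non-empty interval $V_v\in\X$ inside $e^{-1}(p(v))$ for each vertex $v$, such that:
\begin{enumerate}
\item $V_v\tleq V_w$ for each edge $v\to w$;
\item for each $p\in P$, the vertices over $p$ span a non-empty connected subgraph;
\item each covering relation of $P$ is of the form $p(v)<p(w)$ for an edge $v\to w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_p=e^{-1}(p)$. Let $p<p'$ be a covering relation. As $e$ is reduced, it is the image of a relation of $\Pos$, and $F_p\cup F_{p'}$ is a connected interval. Choose a thick zigzag in it from $F_p$ to $F_{p'}$, and shrink each term so that it lies in one fiber. Two consecutive terms then lie in different fibers. Since $p'\not\le p$, they are sets $V\subset F_p$ and $W\subset F_{p'}$ with $V\tleq W$.

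Start with one such edge for each covering relation, all disjoint, and one more vertex labeled $F_p$ for each $p$. Suppose that two vertices $v,w$ lie in different components of the subgraph over $p$. Choose a thick zigzag $V_0,\dots,V_r$ from $V_v$ to $V_w$ in $F_p$. Replace the labels of $v$ and $w$ by $V_0$ and $V_r$, and join them by a path with the remaining terms as labels. If $r=0$, identify $v$ and $w$.
Shrinking labels preserves 1, and the number of components over $p$ drops. After finitely many steps, 2 holds. Finally, shrink each label to a non-empty interval in $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}, part 1]
Strictness is necessary since $\alpha(K)=\dist_\alpha(K,0)$. Let $\alpha$ be strict and $\dist_\alpha(M,N)=0$. Write $M=e^*M'$ and $N=e^*N'$ with $e$ reduced, and take a graph as in Lemma~\ref{lem:skeleton}. The finitely many numbers $\alpha(\F[V_v])$ are positive. By Lemma~\ref{lem:goodpoint}, there are a relation $L$ and points $x_v\in V_v$ such that each $L_{x_v}$ is the graph of an isomorphism $\phi_v\colon M'_{p(v)}\to N'_{p(v)}$.

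By Proposition~\ref{prop:waas}, there is a reduced map $f$ with $e=g\circ f$ such that $L=f^*L'$ for a submodule $L'\subset g^*(M'\oplus N')$. For an edge $v\to w$ we have $f(x_v)\le f(x_w)$. Since $L'$ is a submodule, it follows that
\[
\phi_w\circ M'_{p(v)p(w)}=N'_{p(v)p(w)}\circ\phi_v .
\]
By property 2 of the graph, $\phi_v$ depends only on $p(v)$. By property 3, these maps commute with all structure maps. Hence $M'\cong N'$ and $M\cong N$.
\end{proof}

\subsection{Encoding structures that are not thick}

For the converse, we place point masses at ultrafilters of $\X$, chosen by the usual construction of generic filters so that they are comparable as rarely as possible.
If $z$ is an ultrafilter of $\X$ and $f$ is a map with finitely many fibers, all in $\X$, we write $f(z)$ for the value of $f$ on the unique fiber that belongs to $z$. In particular, $\dim K_z$ is defined for $K$ in $\PerM$, and it is additive on short exact sequences.

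\begin{lemma}\label{lem:generic}
If $\X$ has a countable $\pi$-base, there are ultrafilters $z_1,z_2,\dots$ such that every non-empty member of $\X$ belongs to some $z_i$, and for all $i\ne j$ one of the following holds:
\begin{enumerate}
\item[(a)] there are $V\in z_i$ and $W\in z_j$ with $V\tleq W$;
\item[(b)] there is an upset $U_{ij}\in\X$ that belongs to $z_i$ and not to $z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the $\pi$-base as $V_1,V_2,\dots$, with repetitions if necessary, and go through the ordered pairs $(i,j)$ with $i\ne j$ in a sequence. If currently $V_i\tleq V_j$, do nothing. Otherwise some upset $U_{ij}\in\X$ meets $V_i$ and does not contain $V_j$. Replace $V_i$ by $V_i\cap U_{ij}$ and $V_j$ by $V_j\setminus U_{ij}$.
For each $i$, the successive values of $V_i$ form a decreasing sequence of non-empty sets. Let $z_i$ be an ultrafilter containing all of them.
\end{proof}

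\begin{proof}[Proof of Theorem~\ref{thm:thick}, part 2]
With the ultrafilters of Lemma~\ref{lem:generic}, put
\[
\alpha(K)=\sum_{i\ge1}2^{-i}\dim K_{z_i}.
\]
This is a finite-valued additive amplitude. It is strict, because the support of a non-zero module belongs to some $z_i$.

\emph{Step 1: the modules.}
Let $I$ be a connected interval with no thick zigzag from $V\subset I$ to $W\subset I$. In particular $V\cap W=\emptyset$. Choose a reduced map $e\colon\Pos\to P$ such that $I,V,W$ are unions of fibers and $e(I)$ is convex.
Take a shortest zigzag $p_0,\dots,p_r$ in $e(I)$ from $e(V)$ to $e(W)$, so $r\ge1$. Its convex hull $J\subset e(I)$ is a connected interval of $P$.

By minimality, $p_0$ is not comparable with any $p_i$ for $i\ge2$. Hence $p_0$ is a minimal element of $J$ if $p_0<p_1$, and a maximal element otherwise. Similarly, $p_r$ is minimal or maximal in $J$. Removing either or both points from $J$ therefore leaves an interval, and we may put
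\[
M'=\F[J]\oplus\F[J\setminus\{p_0,p_r\}],\qquad N'=\F[J\setminus\{p_0\}]\oplus\F[J\setminus\{p_r\}].
\]
The module $\F[J]$ is indecomposable. By the Krull--Schmidt theorem, no indecomposable summand of $N'$ is non-zero at both $p_0$ and $p_r$. So $M'\not\cong N'$. As $e^*$ is fully faithful, $M=e^*M'$ and $N=e^*N'$ are not isomorphic.

\emph{Step 2: the distance.}
Fix $m$, and let $E$ be the set of pairs $(i,j)$ of distinct indices at most $m$ for which (b) holds. Together with $e$, the indicator functions of the $U_{ij}$ define an $\X$-map
\[
f\colon\Pos\to P\times\{0<1\}^E .
\]
Let $g$ be the projection to $P$, and let $S=\{f(z_1),\dots,f(z_m)\}$. If $i\ne j$ are at most $m$ and $f(z_i)\le f(z_j)$, then (b) fails, so (a) holds.

No component of $S\cap g^{-1}(J)$ meets both $g^{-1}(p_0)$ and $g^{-1}(p_r)$. Otherwise, take a zigzag of distinct points $f(z_i)$ joining these two sets within it. For each term, intersect the fiber $e^{-1}(e(z_i))$ with the at most two members of $z_i$ that (a) provides for the adjacent inequalities. The resulting sets belong to the respective $z_i$, so they are non-empty. They form a thick zigzag from $V$ to $W$ in $I$, a contradiction.

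On a component that misses $g^{-1}(p_0)$ or $g^{-1}(p_r)$, the modules $g^*M'$ and $g^*N'$ have the same two summands, possibly in a different order. Both modules vanish outside $g^{-1}(J)$. Hence their restrictions to $S$ are isomorphic.
Apply Lemma~\ref{lem:generate} and pull back along $f$. This gives a relation from $M$ to $N$ in $\PerM$ whose four defects vanish at $z_1,\dots,z_m$ and have dimension at most $2$ everywhere. Its cost is at most $8\cdot2^{-m}$. Since $m$ was arbitrary, $\dist_\alpha(M,N)=0$.
\end{proof}

\subsection{Non-strict amplitudes}

In \cite[Rem.~6.6]{GNOW} it is suggested that strictness can be dropped by passing to the quotient by the null modules, and it is observed that in many cases this quotient is again a category of the original kind. Example~\ref{ex:corner} shows that the resulting statement does not hold in general, even for the thick structure $\cC$. It does hold with one parameter.

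\begin{proposition}\label{prop:chain}
If $\Pos$ is totally ordered, every amplitude on $\PerM$ is discriminative.
\end{proposition}

\begin{proof}
Let $M=e^*M'$ and $N=e^*N'$ be at distance zero, with $e\colon\Pos\to P$ reduced. Let $S$ be the set of $p\in P$ for which $\F[e^{-1}(p)]$ is not null. By Lemma~\ref{lem:goodpoint}, some relation is the graph of an isomorphism at a point $x_p\in e^{-1}(p)$ for each $p\in S$. Since $\Pos$ is totally ordered, $p<p'$ implies $x_p<x_{p'}$, and so $M'|_S\cong N'|_S$.
Lemma~\ref{lem:generate} gives a relation over $P$ whose defects are finite iterated extensions of simple modules at points outside $S$. Its pullback along $e$ has null defects.
\end{proof}

\begin{corollary}\label{cor:dimension}
Let $n\ge1$. Every amplitude on $\mathrm{PerM}_{\cC}(\R^n)$ is discriminative if and only if $n=1$.
\end{corollary}

\begin{proof}
For $n=1$, use Proposition~\ref{prop:chain}. For $n\ge2$, multiply all intervals in Example~\ref{ex:corner} by $[0,\infty)^{n-2}$, and integrate along the first two coordinate half-axes.
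\end{proof}

\begin{thebibliography}{GNOW24}

\bibitem[ACK26]{ACK}
J.~Agerberg, W.~Chach\'olski, and C.~Kapatsori.
Choosing the geometry: valuations, norms, and contours.
arXiv:2608.14915, 2026.

\bibitem[BCB20]{BCB}
M.~B. Botnan and W.~Crawley-Boevey.
Decomposition of persistence modules.
\emph{Proc. Amer. Math. Soc.}, 148:4581--4596, 2020.

\bibitem[BGS26]{BGS}
U.~Bauer, C.~Gusel, and L.~Scoccola.
A metrically complete and Krull--Schmidt space of multiparameter persistence modules.
arXiv:2603.12049, 2026.

\bibitem[BSS23]{BSS}
P.~Bubenik, J.~Scott, and D.~Stanley.
Exact weights, path metrics, and algebraic Wasserstein distances.
\emph{J. Appl. Comput. Topol.}, 7:185--219, 2023.

\bibitem[CCS16]{CCS}
F.~Chazal, W.~Crawley-Boevey, and V.~de~Silva.
The observable structure of persistence modules.
\emph{Homology Homotopy Appl.}, 18(2):247--265, 2016.

\bibitem[GC17]{GC}
O.~G\"afvert and W.~Chach\'olski.
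Stable invariants for multiparameter persistence.
arXiv:1703.03632, 2017.

\bibitem[GNOW24]{GNOW}
B.~Giunti, J.~S. Nolan, N.~Otter, and L.~Waas.
Amplitudes in persistence theory.
\emph{J. Pure Appl. Algebra}, 228, 2024. Numbering refers to arXiv:2107.09036.

\bibitem[GV22]{GV}
S.~Guillermou and C.~Viterbo.
The singular support of sheaves is $\gamma$-coisotropic.
arXiv:2203.12977, 2022.

\bibitem[HH24]{HH}
M.~Harsu and E.~Hyry.
Ephemeral modules and Scott sheaves on a continuous poset.
arXiv:2411.16235, 2024.

\bibitem[Les15]{Les}
M.~Lesnick.
The theory of the interleaving distance on multidimensional persistence modules.
\emph{Found. Comput. Math.}, 15:613--650, 2015.

\bibitem[Mil20]{Mil}
E.~Miller.
Homological algebra of modules over posets.
arXiv:2008.00063, 2020.

\bibitem[PSW21]{PSW}
F.~Petit, P.~Schapira, and L.~Waas.
A property of the interleaving distance for sheaves.
arXiv:2108.13018, 2021.

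\bibitem[SCL$^+$17]{SCL}
M.~Scolamiero, W.~Chach\'olski, A.~Lundman, R.~Ramanujam, and S.~\"Oberg.
Multidimensional persistence and noise.
\emph{Found. Comput. Math.}, 17:1367--1406, 2017.

\bibitem[Waa24]{Waa}
L.~Waas.
Notes on abelianity of categories of finitely encodable persistence modules.
arXiv:2407.08666, 2024.

\end{thebibliography}

\end{document}
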